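# A short proof that moduli spaces of nonnegatively curved metrics on Milnor spheres have infinitely many components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dessai and Goodman proved that if $M$ is a linear $S^3$-bundle over $S^4$ with $H^4(M;\mathbb Q)=0$, then its moduli spaces of metrics with $\sec\ge0$ and with $\mathrm{Ric}>0$ have infinitely many path components. We give a short proof that uses no Ricci flow, slice theorem, eta invariant or diffeomorphism classification of these bundles. It distinguishes connected components directly.

## 1. Introduction

Give the space of Riemannian metrics on a closed manifold $M$ the $C^\infty$ topology. Let $\mathcal M_{\sec\ge0}(M)$ and $\mathcal M_{\mathrm{Ric}>0}(M)$ be the quotients of the indicated subspaces by the full diffeomorphism group.

**Theorem.** *Let $M$ be a Milnor sphere or, more generally, the total space of a linear $S^3$-bundle over $S^4$ with $H^4(M;\mathbb Q)=0$. Then $\mathcal M_{\sec\ge0}(M)$ and $\mathcal M_{\mathrm{Ric}>0}(M)$ have infinitely many connected components, and hence infinitely many path components.*

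### Previous proofs

For path components, the theorem is due independently to Dessai [De] and Goodman [Go]. The Ricci statement for homotopy spheres was proved earlier by Wraith [Wr].

Dessai and Goodman both start from the metrics of Grove and Ziller [GZ]. They use the classifications of Eells–Kuiper [EK] and Crowley–Escher [CE] to fibre $M$ over $S^4$ in infinitely many ways. They then use the Ricci flow and a theorem of Böhm and Wilking to push paths of metrics into positive scalar curvature. Dessai lifts paths by Ebin's slice theorem and finishes with a gluing argument of Gromov and Lawson [GL1, GL2]. Goodman finishes with the Kreck–Stolz invariant, which rests on the Atiyah–Patodi–Singer theorem.

Belegradek and González-Álvaro [BG] improved path components to connected components, using continuous dependence of the Ricci flow and metrizability of the moduli space.

### What is new

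The statement is known, and the contribution is the proof. We keep the Grove–Ziller metrics and the Gromov–Lawson idea of capping off a long cylinder. There are two main simplifications.

1. **A quaternion identity replaces the classification theorems.** All the diffeomorphisms we need, for every Euler number, follow from the one-line identity (2) and the finiteness of the group of homotopy 7-spheres. We compute no diffeomorphism invariant, and we need no theorem saying that a set of invariants is complete.

2. **An open condition replaces deformation and path lifting.** Both classes of metrics already lie in the open set where the operator $4d^*d+\mathrm{scal}$ is positive. The gluing argument works directly on this set. This removes the Ricci flow, the Böhm–Wilking theorem and the slice theorem, as well as the check that the Grove–Ziller metrics have positive scalar curvature. Connected components require no further argument.

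The individual devices are classical. The commutator in §2 is Milnor's plumbing pairing [Mi2], and this instance occurs in Krylov's study of the mapping class group of $S^3\times S^3$ [Kr]. Proposition 1 is a smooth refinement of homeomorphisms found by Tamura [Ta]. The combination of Kato's inequality with the Lichnerowicz formula is well known [Gr, §6.1.2]. Spaces of metrics defined by such spectral conditions are studied in [AFH], whose results we do not need. The Ricci-positive metrics are those of Poor [Po] and Nash [Na].

### Results used

Besides textbook geometry and topology, we use four results. Each is also an input to Dessai's proof.

**(A)** [Mi1; see also CE] Every rank four vector bundle over $S^4$ has a clutching function $x\mapsto(v\mapsto x^avx^b)$, where $x\in S^3\subset\mathbb H$, $v\in\mathbb H$ and $a,b\in\mathbb Z$. Its Euler number is $\pm(a+b)$ and its Pontryagin number is $\pm2(a-b)$.

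**(B)** [KM, Sm] Oriented diffeomorphism classes of homotopy 7-spheres form an abelian group of order $28$ under connected sum. (Only finiteness matters.)

**(C)** [GZ, Theorems E and F] Every principal $SO(4)$-bundle over $S^4$ has an $SO(4)$-invariant metric with $\sec\ge0$.

**(D)** [LM] A closed Riemannian spin 8-manifold $X$ without nonzero harmonic spinors satisfies $p_1^2[X]=4\,\mathrm{sign}(X)$. Indeed, the index theorem gives $(7p_1^2-4p_2)[X]=0$, and the signature theorem gives $(7p_2-p_1^2)[X]=45\,\mathrm{sign}(X)$.

### Notation

Fix $n\ge1$. For $m\in\mathbb Z$, let $W_m$ be the disc bundle with $(a,b)=(m,n-m)$, and put $M_m=\partial W_m$. By the homotopy and Gysin sequences, $M_m$ is a simply connected rational homology sphere.

Every $M$ in the theorem is of this form for some $n$ and $m$. The hypothesis on $H^4$ means that $a+b\neq0$, and the substitution $x\mapsto\bar x$ changes the signs of $a$ and $b$.

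## 2. Infinitely many fibrations of one manifold

In this section diffeomorphisms preserve orientation. For a diffeomorphism $f$ of $S^3\times S^3$, put
$$N(f)=(D^4\times S^3)\cup_f(D^4\times S^3),$$
oriented by the first piece. Up to diffeomorphism, $N(f)$ is unchanged if $f$ is isotoped, or conjugated by a diffeomorphism that extends over $D^4\times S^3$.

We recall one more standard property. Suppose that a diffeomorphism $\gamma$ of $S^3\times S^3$ has compact support in an oriented chart $\mathbb R^6$. It then also acts on $S^6=\mathbb R^6\cup\{\infty\}$ and defines a homotopy sphere $\Sigma=D^7\cup_\gamma D^7$. For all diffeomorphisms $f,h$,
$$N(f\gamma^{\pm1}h)\cong N(fh)\,\#\,(\pm\Sigma).\tag{1}$$

To see this, write $f\gamma h=fh\,(h^{-1}\gamma h)$. The last factor is again $\gamma$, read in the oriented chart $h^{-1}(\mathbb R^6)$. So $N(f\gamma h)$ arises from $N(fh)$ by cutting along a 6-disc and regluing by $\gamma$. This happens inside a 7-ball, and the same operation turns $S^7$ into $\Sigma$. It therefore replaces a ball by $\Sigma$ minus a ball. This proves (1) for the plus sign, and replacing $f$ by $f\gamma^{-1}$ gives the minus sign.

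**Proposition 1.** *There is a homotopy sphere $\Sigma$ such that $M_m\cong M_{m+n}\,\#\,m\Sigma$ for all $m$. In particular, $M_m\cong M_{m+56n}$.*

*Proof.* We have $M_m=N(f_m)$, where $f_m(x,y)=(x,x^myx^{n-m})$. Put
$$\alpha(x,y)=(x,\,xyx^{-1}),\qquad \beta(x,y)=(yxy^{-1},\,y).$$
Then $f_m=\alpha^mf_0$, and $\beta$ extends over $D^4\times S^3$ by the same formula. The key identity is
$$\beta f_0=f_n\beta.\tag{2}$$
Both sides send $(x,y)$ to $(yxy^{-1},yx^n)$. Hence
$$M_m\cong N(\beta f_m\beta^{-1})=N\big((\beta\alpha\beta^{-1})^mf_n\big).\tag{3}$$

Choose a smooth map $\rho:S^3\to S^3$ that is homotopic to the identity and equals $1$ on the hemisphere $\{\operatorname{Re}x>0\}$. Then $\alpha$ and $\beta$ are isotopic to
$$A(x,y)=\big(x,\ \rho(x)y\rho(x)^{-1}\big),\qquad B(x,y)=\big(\rho(y)x\rho(y)^{-1},\ y\big).$$
Both maps preserve $\operatorname{Re}x$ and $\operatorname{Re}y$. Moreover, $A$ is the identity where $\operatorname{Re}x>0$, and $B$ is the identity where $\operatorname{Re}y>0$. So $\gamma=BAB^{-1}A^{-1}$ is supported in the compact set
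$$\{\operatorname{Re}x\le0,\ \operatorname{Re}y\le0\}\subset(S^3\setminus\{1\})^2\cong\mathbb R^6.$$
By (3) and $|m|$ applications of (1),
$$M_m\cong N\big((\gamma A)^mf_n\big)\cong N(A^mf_n)\,\#\,m\Sigma\cong M_{m+n}\,\#\,m\Sigma .$$
After $56$ such steps, the coefficient of $\Sigma$ is $\sum_{j=0}^{55}(m+jn)=28(2m+55n)$. Now apply (B). ∎

## 3. The metrics

Say that a metric $g$ on $M$ **bounds $W_m$** if $W_m$ has a metric with $\mathrm{scal}\ge0$ that is a product near the boundary and whose boundary is isometric to $(M,g)$. The isometry need not respect orientations, so this property is invariant under all diffeomorphisms of $M$.

**Lemma 2.** *The manifold $M_m$ has a metric with $\sec\ge0$ and a metric with $\mathrm{Ric}>0$, each of which bounds $W_m$.*

*Proof.* Write $W_m=P\times_{SO(4)}D^4$ with $P$ a principal bundle. Give $D^4$ the metric $ds^2+\varphi(s)^2g_{S^3}$, where $\varphi$ is concave, equals $\sin s$ near $0$, and is a positive constant near the boundary. The eigenvalues of its curvature operator are $-\varphi''/\varphi\ge0$ and $(1-\varphi'^2)/\varphi^2>0$. So this disc has $\sec\ge0$, $\mathrm{scal}>0$, and a product collar with round boundary.

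For the first metric, give $P$ the metric from (C). By O'Neill's formula, the quotient metrics on $P\times_{SO(4)}D^4$ and on its boundary $P\times_{SO(4)}S^3$ have $\sec\ge0$.

For the second, fix a connection on $P$, and let $F$ be the disc or its boundary. Give $P\times_{SO(4)}F$ the connection metric over the unit sphere $S^4$, with lengths in the fibres scaled by $r$. The fibres are totally geodesic. In adapted orthonormal frames, O'Neill's formulas [Be, 9.59 and 9.70] give
$$\mathrm{Ric}=\begin{pmatrix}r^{-2}\,\mathrm{Ric}_F&0\\0&3I_4\end{pmatrix}+O(r)\qquad(r\to0).$$
For small $r$, therefore, $W_m$ has $\mathrm{scal}>0$ and its boundary has $\mathrm{Ric}>0$.

In both constructions $SO(4)$ preserves $s$, so the product collar of the disc gives a product collar of $W_m$. ∎

## 4. Separating the metrics

Let $M$ be as in the theorem. For a metric $g$ on $M$, put
$$\lambda(g)=\inf_{u\ne0}\frac{\int_M\big(4|du|^2+\mathrm{scal}_g\,u^2\big)\,dv_g}{\int_Mu^2\,dv_g},$$
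where $u$ ranges over Lipschitz functions. This is the lowest eigenvalue of $4d^*d+\mathrm{scal}_g$. The set
$$\mathcal U=\{g:\lambda(g)>0\}$$
is invariant under diffeomorphisms.

**Lemma 3.** *The function $\lambda$ is continuous, so $\mathcal U$ is open. Every metric with $\sec\ge0$ or $\mathrm{Ric}>0$ lies in $\mathcal U$.*

*Proof.* Choose a constant $C$ with $\mathrm{scal}_g+C>0$. As $h\to g$, the ratios $|\xi|_h^2/|\xi|_g^2$ for covectors $\xi\neq0$, $(\mathrm{scal}_h+C)/(\mathrm{scal}_g+C)$ and $dv_h/dv_g$ tend uniformly to $1$. Hence $\lambda(h)+C\to\lambda(g)+C$.

Suppose that $g$ has $\sec\ge0$ or $\mathrm{Ric}>0$. Then $\mathrm{scal}_g\ge0$. Also $\mathrm{scal}_g\not\equiv0$, because the closed simply connected manifold $M$ is not flat. If $\lambda(g)\le0$, a lowest eigenfunction would satisfy both $du=0$ and $\mathrm{scal}_g\,u^2=0$, which is impossible. ∎

**Proposition 4.** *Suppose that $g_0$ and $g_1$ lie in the same connected component of $\mathcal U$, and that $g_i$ bounds $W_{m_i}$. Put $k_i=2m_i-n$. Then*
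$$|k_0^2-n|=|k_1^2-n|.$$

*Proof.* The set $\mathcal U$ is open in the locally convex space of symmetric 2-tensors, so a polygonal path in $\mathcal U$ joins $g_0$ to $g_1$. Reparametrize it to a smooth path $g_t$, $t\in[0,1]$, that is constant near the ends. Let $c=\min_t\lambda(g_t)>0$.

The metric $L^2dt^2+g_t$ on $Z=M\times[0,1]$ has scalar curvature $\mathrm{scal}_{g_t}+L^{-2}q$, where
$$q=-\operatorname{tr}\ddot g_t+\tfrac34|\dot g_t|^2-\tfrac14(\operatorname{tr}\dot g_t)^2$$
and traces and norms are taken with $g_t$. Choose $L$ so large that $L^{-2}|q|\le c/2$. Gluing on the two disc bundles by their boundary isometries gives a closed smooth Riemannian manifold
$$X=W_{m_0}\cup Z\cup W_{m_1}.$$
By Mayer–Vietoris, $H^1(X;\mathbb Z_2)=H^2(X;\mathbb Z_2)=0$. So $X$ is orientable and spin.

*There are no harmonic spinors.* Let $\psi$ be a harmonic spinor on $X$, and put $u=|\psi|$. The Lichnerowicz formula and Kato's inequality $|du|\le|\nabla\psi|$ give
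$$
\begin{aligned}
0=\int_X\big(4|\nabla\psi|^2+\mathrm{scal}\,|\psi|^2\big)
&\ge\int_X\big(4|du|^2+\mathrm{scal}\,u^2\big)\\
&\ge\int_{W_{m_0}\sqcup W_{m_1}}4|du|^2+\frac c2\int_Zu^2 .
\end{aligned}
$$
The last step uses $\mathrm{scal}\ge0$ on the disc bundles. On $Z$, whose volume element is $L\,dt\,dv_{g_t}$, it drops the $t$-derivative of $u$ and applies $\lambda(g_t)\ge c$ on each slice. Thus $u$ vanishes on $Z$ and is constant on each disc bundle. By continuity $\psi=0$, so (D) applies to $X$.

*Characteristic numbers.* Since $M$ is a rational homology sphere, the zero sections $S_0,S_1$ form a basis of $H_4(X;\mathbb Q)$. They are disjoint. By (A) and the stable triviality of $TS^4$,
$$S_i\cdot S_i=\varepsilon_in\quad(\varepsilon_i=\pm1),\qquad\langle p_1(X),S_i\rangle=\pm2k_i.$$
In this orthogonal basis we read off
$$\mathrm{sign}(X)=\varepsilon_0+\varepsilon_1,\qquad p_1^2[X]=\sum_i\frac{\langle p_1(X),S_i\rangle^2}{S_i\cdot S_i}=\frac4n\big(\varepsilon_0k_0^2+\varepsilon_1k_1^2\big).$$
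Now (D) says that $\varepsilon_0(k_0^2-n)+\varepsilon_1(k_1^2-n)=0$. ∎

## 5. Proof of the theorem

By Proposition 1, there are infinitely many $m\ge n$ with $M_m\cong M$. For each of them, let $\mathcal U_m$ be the union of those components of $\mathcal U$ that contain a metric bounding $W_m$. Each $\mathcal U_m$ is invariant under $\mathrm{Diff}(M)$. It is open and closed in $\mathcal U$, because the components of $\mathcal U$ are open. The sets $\mathcal U_m$ are pairwise disjoint by Proposition 4, since $(2m-n)^2-n$ is nonnegative and strictly increasing for $m\ge n$.

Let $\mathcal R$ be the space of metrics on $M$ with $\sec\ge0$, or the space of those with $\mathrm{Ric}>0$. By Lemma 3, $\mathcal R\subset\mathcal U$. By Lemma 2, $\mathcal R$ meets every $\mathcal U_m$. So the sets $\mathcal R\cap\mathcal U_m$ are nonempty, pairwise disjoint, invariant, and open and closed in $\mathcal R$.

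By the definition of the quotient topology, their images in $\mathcal R/\mathrm{Diff}(M)$ are again nonempty, pairwise disjoint, and open and closed. Hence this moduli space has infinitely many connected components. ∎
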